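\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jD}{\langle\mathcal{D}\rangle}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
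\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{The spectral dimension of $\kappa$-Minkowski space\\ and of the duals of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which non-commutative spaces of Lie algebra type carry a finite-dimensional spectral geometry compatible with translations. Let the momentum space be a connected Lie group $G$, of dimension at least two modulo its maximal compact subgroup. We prove that $C_r^*(G)$ has a translation invariant, finitely summable Fredholm module with non-zero class if and only if $G$ has polynomial growth or is Gromov hyperbolic. In these two cases we find the optimal decay of the singular values, including logarithmic factors, and all the spectral dimensions of invariant twisted spectral triples with non-zero class. For every other group the decay $1/\log k$ can be achieved, while $1/(\log k)^{1+\varepsilon}$ cannot. For $\kappa$-Minkowski space, in any dimension, we obtain a twisted spectral triple which is equivariant under the Euclidean $\kappa$-Poincar\'e algebra, generates the $K$-homology, and has the zeta function of flat space for the ordinary operator trace.
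\end{abstract}

\tableofcontents

\section{Introduction}

The $\kappa$-Poincar\'e algebra goes back to Lukierski, Ruegg, Nowicki and Tolstoy \cite{LRNT}, and $\kappa$-Minkowski space to Majid and Ruegg \cite{MR}, who obtained it as the dual of the translation sector. Its coordinates span a solvable Lie algebra. The functions on it therefore form the convolution algebra of a Lie group $G$, which plays the role of momentum space. Any connected Lie group defines a non-commutative space in the same way, and such spaces are said to be of \emph{Lie algebra type}.

Several authors have asked whether $\kappa$-Minkowski space is a geometry in the sense of Connes \cite{DA,IMSS,DS,Ma1,Ma2}. D'Andrea \cite{DA} found that the equivariant Dirac operator has unbounded commutators with the algebra. Matassa \cite{Ma1,Ma2} constructed an operator with bounded twisted commutators. It is not finitely summable, and he recovered the classical dimension by replacing the trace with a weight. These works leave open whether the symmetries are compatible with finite summability for the trace and with a non-zero index. In this paper we answer this question, for $\kappa$-Minkowski space and for all spaces of Lie algebra type. We use the following weak form \cite{GMR} of the Lipschitz regular twisted spectral triples of Connes and Moscovici \cite{CM}, where $\jD=(1+\D^2)^{1/2}$.

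\begin{defn*}
A \emph{twisted spectral triple} consists of a $*$-algebra $\A$, a $*$-representation $\pi$ on a Hilbert space $\Hi$ and a self-adjoint operator $\D$ such that, for every $f\in\A$,
\begin{itemize}
\item $\pi(f)$ preserves $\Dom\D$ and $\pi(f)\jD^{-1}$ is compact,
\item there is a bounded operator $\sigma(f)$ for which $\D\pi(f)-\sigma(f)\D$ and $\jD\pi(f)-\sigma(f)\jD$ are bounded.
\end{itemize}
It is \emph{untwisted} if we can take $\sigma=\pi$. Its \emph{spectral dimension} is the infimum of the $s>0$ such that $\pi(f)\jD^{-s}$ is trace class for all $f\in\A$.
\end{defn*}

We take $\A=C_c^\infty(G)$ in any multiple of the regular representation. As in \cite{Ma1}, we ask that $\D$ commutes with the translations, which means that it is a function of the momenta. We also ask that the $K$-homology class of $F=\D\jD^{-1}$ is not zero. The class which arises is that of Kasparov's dual Dirac element \cite{Kas}, or a multiple of it. The problem is to find how fast the singular values $\mu_k$ of the commutators $[F,\pi(f)]$ can decay.

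Our main result, Theorem \ref{thm:main}, is that there are three regimes. We leave aside the groups which look like a point or a line at large scale.
\begin{center}
\begin{tabular}{lll}
momentum space & attained & impossible\\ \hline
polynomial growth of degree $Q$ & $O(k^{-1/Q})$ & $o(k^{-1/Q})$\\
Gromov hyperbolic & $O(k^{-1/Q}\log^m k)$ & $o(k^{-1/Q}\log^m k)$\\
all other groups & $O(1/\log k)$ & $\sum_k\mu_k/k<\infty$
\end{tabular}
\end{center}
In the second line $Q$ and $m$ are read off from the Jordan form of one derivation. The last column applies to all invariant Fredholm modules, whether or not they come from a spectral triple. The middle column is realized by explicit Dirac operators, which are untwisted in the first and third lines. It follows that the possible spectral dimensions fill the interval $[Q,\infty)$ in the first two cases, and that no twist gives a finite dimension in the third.

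The momentum space of $\kappa$-Minkowski space in $n$ dimensions is hyperbolic, with $Q=n-1$, so the classical dimension is allowed. In Theorem \ref{thm:kappa} we realize it by an operator which also commutes with the deformed rotations, has the right classical limit, and has exactly the zeta function of $\R^n$. Its residue is the invariant weight used in \cite{Ma1}. The twist is an automorphism of an algebra larger than $\A$, and Proposition \ref{prop:char} shows that twists of the kind used in \cite{Ma1} cannot work. We also prove that $\kappa$-Minkowski space and its deformations by a rotation are the only solvable examples with decay $k^{-1/(n-1)}$.

Let us describe the closest earlier work. Connes \cite{Co} and Voiculescu \cite{Vo} showed that non-amenability or exponential growth of a discrete group obstructs finitely summable unbounded modules, and the Macaev condition $\sum\mu_k/k<\infty$ appears in \cite{Vo}. For bounded modules there are obstructions in higher rank, due to Puschnigg \cite{Pu}, and existence results for discrete hyperbolic groups, due to Emerson and Nica \cite{EN}. Unbounded versions of the dual Dirac element were built by Masters for CAT(0) groups and by Fries, Goffeng and Masters for nilpotent groups, see \cite[Section 7]{FGM}. Twists by conformal factors are studied in \cite{MaRe}. Recently Deeley, Goffeng and Lorenzo \cite{DGL} proved finite summability for crossed products by nilpotent groups, and asked what bounded cycles can achieve beyond polynomial growth. Our theorem answers the analogous question for invariant cycles over connected Lie groups.

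The obstructions rest on a Liouville theorem for functions on solvable groups. For scalar functions with gradient in $L^p$, the corresponding results are due to Pansu \cite{Pa}, Tessera \cite{Te} and Cornulier and Tessera \cite{CT}. We adapt the contraction argument of \cite[Section 2]{CT}, and treat Jordan blocks with an idea of Carrasco Piaggio \cite{CP}. We give a full proof, since we need operator-valued functions, the endpoint and the Macaev condition. Translation invariance is assumed throughout, and we do not discuss real structures or Lorentzian signature.

\section{The $*$-algebra and the Hilbert space}

In this section we fix the algebra and its representation, and say what invariance under translations means. Then we divide the Lie groups into three types. The letters $C$ and $c$ stand for positive constants, which may change from line to line.

\subsection{Invariant operators}

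Let $G$ be a connected Lie group, $K$ a maximal compact subgroup and $X=K\backslash G$. As a left $K$-space, $G$ is diffeomorphic to $K\times\R^n$. \emph{We assume throughout that $n\geq2$.} If $G$ is simply connected and solvable then $X=G$, and $n$ is the number of coordinates.

We give $G$ and $X$ Riemannian metrics which are invariant under right multiplication. If $B_r\subset G$ is the closed ball of radius $r$ about $e$, the ball about $x$ is $B_rx$. We write $dx$ and $|E|$ for the right Haar measure, so that $|aE|=\delta(a)|E|$ with $\delta=\det\Ad$. An element $Y$ of the Lie algebra acts on functions by $(Yu)(x)=\frac{d}{ds}u(e^{sY}x)|_{s=0}$.

The $*$-algebra is $\A=C_c^\infty(G)$, with operations and weight
\[
(f\star g)(x)=\int f(xy^{-1})g(y)\,dy\ ,\qquad f^*(x)=\overline{f(x^{-1})}\ ,\qquad \omega(f)=f(e)\ .
\]
After a Fourier transform, $\omega$ becomes the integral over the non-commutative space, up to a constant. Its GNS space is $L^2(G)$. For a separable Hilbert space $V$ we set $\Hi=L^2(G)\otimes V$ and $\pi(f)\xi=f\star\xi$. In terms of the unitaries $(L_a\xi)(x)=\delta(a)^{-1/2}\xi(a^{-1}x)$ we have $\pi(f)=\int f(a)\delta(a)^{-1/2}L_a\,da$. So the closure of $\pi(\A)$ is $C_r^*(G)$. By the Dixmier--Malliavin theorem \cite{DM}, $\A$ is spanned by the products $f\star g$.

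\begin{defn}
An operator on $\Hi$ is \emph{invariant} if it commutes with multiplication by $L^\infty(G)$, that is if it is given by a measurable family of operators on $V$. An \emph{invariant Fredholm module} is a bounded, self-adjoint, invariant operator $F$ such that $[F,\pi(f)]$ and $(F^2-1)\pi(f)$ are compact for all $f\in\A$. It is \emph{non-trivial} if its class in $K^*(C_r^*(G))$ is not zero.
\end{defn}

In the even case $V$ is graded and $F$ is odd. We call $F$ finitely summable if these operators lie in a Schatten ideal $\mathcal L^p$ with $p<\infty$ independent of $f$. A twisted spectral triple on $(\A,\Hi)$ is invariant if $\D$ is, and non-trivial if $\D\jD^{-1}$ is. The last condition makes sense by the following standard lemma.

\begin{lem}\label{lem:ideal}
Consider a twisted spectral triple on $(\A,\Hi)$ and put $F=\D\jD^{-1}$. If an ideal of compact operators contains $\pi(f)\jD^{-1}$ for all $f$, then it contains $[F,\pi(f)]$ for all $f$. If $s\geq1$ and $\pi(f)\jD^{-s}$ is trace class, then $\pi(f)\jD^{-1}\in\mathcal L^s$.
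\end{lem}

\begin{proof}
We have
\[
[F,\pi(g)]=\jD^{-1}\Big(\big(\D\pi(g)-\sigma(g)\D\big)-\big(\jD\pi(g)-\sigma(g)\jD\big)F\Big)\ .
\]
So $\pi(f)[F,\pi(g)]$ lies in the ideal. By taking adjoints so does $[F,\pi(f)]\pi(g)$, and hence so does $[F,\pi(f\star g)]$. The second claim follows by complex interpolation for $z\mapsto\pi(f)\jD^{-sz}$.
\end{proof}

\subsection{The three types of momentum space}

A \emph{model} of $G$ is a simply connected solvable Lie group $S$ which is quasi-isometric to $G$. By \cite[Lemma 6.7]{Cor} there is always a model which is completely solvable, that is, whose Lie algebra has a full flag of ideals. The manifolds $X$ and $S$ are uniformly contractible and of bounded geometry. Hence a quasi-isometry between them is at bounded distance from a continuous one, and this is a proper homotopy equivalence \cite{HR}. In particular $\dim S=n$, and such a map has degree $\pm1$. We recall that the one-parameter subgroups of $S$ are closed and non-compact. Let $\fs$ be the Lie algebra of $S$.

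\begin{defn}
We distinguish three types.
\begin{itemize}
\item[(P)] All the eigenvalues of $\ad Y$ are imaginary, for every $Y\in\fs$. Then $S$ is unimodular and $|B_r|\asymp r^Q$ for $r\geq1$, with an integer $Q\geq n$ \cite{Gu}. We set $m=0$.
\item[(H)] For some $Y\in\fs$, the map $\ad Y$ has $n-1$ eigenvalues with positive real part, counted with multiplicity. Then $\fs=\R Y\oplus\fn$, where $\fn=[\fs,\fs]$, and they are the eigenvalues of $\alpha=\ad Y|_{\fn}$. Let $\ell$ be their smallest real part and $\tau=\tr\alpha$. We set $Q=\tau/\ell$, and let $m+1$ be the largest size of a Jordan block of $\alpha$ whose eigenvalue has real part $\ell$.
\item[(E)] Neither (P) nor (H) holds.
\end{itemize}
\end{defn}

Type (P) means that $G$ has polynomial growth \cite{Gu}. Type (H) means that $G$ is Gromov hyperbolic, by \cite{He} and \cite[Corollary 3]{CT}. So the type does not depend on the model. That the same holds for $Q$ and $m$ will also follow from Theorem \ref{thm:main}. In type (H) we have $Q\geq n-1$ and
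\begin{equation}\label{eq:jordan}
\|e^{-t\alpha}\|\asymp e^{-\ell t}(1+t)^m\ ,\qquad t\geq0\ .
\end{equation}

\section{The symbol}

In this section we replace an invariant Fredholm module by a slowly varying function on $X$. Its oscillation is controlled by the singular values of one commutator, and its degree decides whether the module is trivial. This reduces our problem to the large scale geometry of a model.

\subsection{Definition of the symbol}

For a function $u$ on one of the spaces $G$, $X$, $S$, with values in a normed space, we put
\[
\nabla u(x)=\sup\{\|u(x)-u(y)\|: d(x,y)\leq1\}\ .
\]
We say that a positive measure is \emph{$s$-spread} if its total mass is at most $1$ and each unit ball has mass at most $1/s$. We define
\[
M_u(s)=\sup\Big\{\int\nabla u\,d\nu:\ \nu\text{ is $s$-spread}\Big\}\ .
\]
This function is non-increasing, and $M_u(s/C)\leq CM_u(s)$ for $C\geq1$.

\begin{lem}\label{lem:qi}
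If $q$ is a Borel quasi-isometry between two of these spaces, then $M_{u\circ q}\leq CM_u$.
\end{lem}

\begin{proof}
Take a maximal $\frac14$-separated set $\{x_i\}$ in the target. Joining points by chains of the $x_i$ along geodesics, we find $r$ such that $\nabla(u\circ q)(y)\leq C\sum\nabla u(x_i)$, where the sum is over the $i$ with $d(x_i,q(y))\leq r$. Integrate this against an $s$-spread measure $\nu$. The right-hand side gives $C\int\nabla u\,d\nu'$, where $\nu'$ puts the mass $\nu(q^{-1}B(x_i,r))$ at $x_i$. By bounded geometry a fixed multiple of $\nu'$ is $s$-spread.
\end{proof}

\begin{defn}
A \emph{symbol} on $X$ is a bounded, norm continuous function $u$ with values in the self-adjoint operators on $V$, odd in the graded case, with the following properties: the differences $u(x)-u(y)$ are compact, $\nabla u\to0$ at infinity, and $u^2-1\in C_0(X,\K(V))$. Its \emph{degree} is the class of the Kasparov module $(C_0(X,V),u)$ in $K^*(X)\cong\Z$. The same definition applies to $S$.
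\end{defn}

The degree vanishes if $u$ differs by an element of $C_0(X,\K(V))$ from a continuous self-adjoint function $u'$, odd in the graded case, with $\sup\|u'^2-1\|<1$. Indeed $u'|u'|^{-1}$ is then a degenerate representative. In particular the degree vanishes if $u$ has a norm limit at infinity. We regard symbols on $X$ as functions on $G$, and so as invariant operators.

We fix some notation. Let $\varphi\in\A$ be non-negative and right $K$-invariant, with $\int\varphi=1$. Let $U=(\supp\varphi)B_2$, and choose $f_0\in\A$ equal to $1$ on $UU^{-1}$. For $x\in G$ define
\[
J_x:V\to\Hi\ ,\qquad (J_xv)(y)=\varphi(yx^{-1})v\ .
\]
This map is $\|\varphi\|_2$ times an isometry, and $\pi(f_0)J_xv$ is equal to the constant $v$ on $Ux$.

\begin{prop}\label{prop:symbol}
For every invariant Fredholm module $F$ there is a symbol $u$ on $X$ such that $(F-u)\pi(f)$ is compact for all $f\in\A$ and
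\begin{equation}\label{eq:kyfan}
M_u(k)\leq\frac Ck\sum_{j=1}^k\mu_j\big([F,\pi(f_0)]\big)\ ,\qquad k\geq1\ .
\end{equation}
\end{prop}

\begin{proof}
Define $u(x)=\int\varphi(a)F(ax)\,da$. This function is left $K$-invariant and norm continuous. The operator $T=[F,\pi(f_0)]$ has the kernel $F(y)-F(z)$ on $Ux\times Ux$, and therefore
\begin{equation}\label{eq:compress}
J_y^*TJ_x=u(y)-u(x)\ ,\qquad d(x,y)\leq2\ .
\end{equation}
Since $T$ is compact, the differences of $u$ are compact and $\nabla u\to0$.

Let $\{x_i\}$ be a maximal $1$-separated subset of $G$, and let $b_i$ be the maximum of $\|u(y)-u(x_i)\|$ over $y\in B_2x_i$. The indices split into finitely many families, in each of which the sets $Ux_i$ are disjoint. By \eqref{eq:compress} and the Ky Fan inequality, any sum of $k$ distinct terms $b_i$ is at most $C\sum_{j\leq k}\mu_j(T)$. On $B_1x_i$ we have $\nabla u\leq2b_i$, and a $k$-spread measure gives this ball mass at most $1/k$. This proves \eqref{eq:kyfan} on $G$, and on $X$ by Lemma \ref{lem:qi}.

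As an operator, $u=\int\varphi(a)L_a^{-1}FL_a\,da$. For $f,g\in\A$ the operator $\pi(f)(L_a^{-1}FL_a-F)\pi(g)$ is norm continuous in $a$. It is compact, because $F$ commutes with $\pi(g)$ and with $L_a\pi(g)\in\pi(\A)$ modulo compacts. So $\pi(f)(F-u)\pi(g)$ is compact. The commutator $[u,\pi(f)]$ lies in $C_0(G,\K(V))\rtimes G=\K(\Hi)$. Hence $(F-u)\pi(f\star g)$ is compact, as required.

It follows that $(u^2-1)\pi(f_0)$ is compact. Its compression by $J_x$ is $\int\varphi(a)(u(ax)^2-1)\,da$, so this function belongs to $C_0(G,\K(V))$. It differs from $u^2-1$ by an element of the same algebra.
\end{proof}

\subsection{The $K$-homology class}

We need two consequences of the Dirac--dual Dirac method for connected groups, see \cite[Section 5]{Kas} and \cite{CEN}. Both hold because Kasparov's element $\gamma$ acts as the identity on proper algebras. We write $\fp=\mathfrak g/\mathfrak k$.
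\begin{itemize}
\item[(K1)] The restriction map $KK_*^G(\C,C_0(G))\to KK_*^K(\C,C_0(G))$ is bijective.
\item[(K2)] For a $G$-algebra $B$, the Dirac induction $K_*^K(C_0(\fp)\otimes B)\to K_*(B\rtimes_rG)$ is natural with respect to $KK^G$. It is bijective for $B=C_0(G)$.
\end{itemize}
For simply connected solvable groups the map in (K2) is bijective for every $B$, being the Connes--Thom isomorphism.

\begin{prop}\label{prop:index}
Let $F$ be an invariant Fredholm module, and $u$ a symbol on $X$ with $(F-u)\pi(f)$ compact for all $f$. Then $F$ is non-trivial if and only if $\deg u\neq0$. If $G$ is simply connected and solvable and $\deg u=\pm1$, the index map $K_n(C^*(G))\to\Z$ is an isomorphism.
\end{prop}

\begin{proof}
The pair $(C_0(G,V),u)$ defines a class $\eta\in KK_*^G(\C,C_0(G))$. Under $C_0(G)\rtimes_rG\cong\K(L^2(G))$, its descent is the class of $(\Hi,u)$, which is that of $(\Hi,F)$. Since $G\cong K\times X$, we have $KK^K_*(\C,C_0(G))\cong K^*(X)$, and the restriction of $\eta$ corresponds to $\deg u$. If this is zero then $\eta=0$ by (K1).

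By (K2), the index map of $F$ composed with Dirac induction is the product with the restriction of $\eta$. This is the map
\[
K_K^*(\fp)\to K_K^*(\fp\times G)\cong K^*(\fp\times X)
\]
which forgets the action of $K$ and multiplies by $\deg u$. The forgetful map $K_K^*(\fp)\to K^*(\fp)\cong\Z$ is not zero. Indeed $K$ preserves an orientation, so the signature symbol of $\fp$, or of $\fp\oplus\R$ for odd $n$, is an equivariant class, and it maps to a power of two up to sign. This proves the converse, and also the last claim, where $K$ is trivial.
\end{proof}

\section{The Dirac operator}

We now turn to existence. First we show that, in exponential growth, neither ordinary commutators nor the twists considered in \cite{Ma1} can give a finite dimension. Then we attach a Dirac operator to a suitable map from momentum space to $\R^n$, and construct such maps for each of the three types.

\subsection{A problem with twisting by characters}

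The twist in \cite{Ma1} is the action of a group-like function of the momenta. In our notation it is $f\mapsto\chi f$, for a continuous character $\chi:G\to(0,\infty)$. The second half of the next proof is the growth argument of \cite{Co}.

\begin{prop}\label{prop:char}
Let $\D$ be invariant and self-adjoint. Suppose that, for all $f$, the operator $\pi(f)$ preserves $\Dom\D$, that $\pi(f)\jD^{-1}$ is compact and that $\D\pi(f)-\pi(\chi f)\D$ is bounded. Then $\chi=1$. If the spectral dimension is finite, then $G$ has polynomial growth.
\end{prop}

\begin{proof}
Choose a compactly supported $\xi\in\Dom\D$ with $v=\int\xi\neq0$. For a suitable $f$, the function $\pi(f)\xi$ equals $v$ on any given compact set. So $\zeta(x)=\D(x)v$ is defined and locally square integrable. Put $\bar\zeta(x)=\int\chi(b)^{-1}\varphi(b)\zeta(bx)\,db$. Applying the twisted commutator of $f_0$ to $J_xv$ gives
\[
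\int_U\|\zeta(ax)-\chi(a)\bar\zeta(x)\|^2\,da\leq C\ .
\]
It follows that $\|\D J_xv\|\leq C(1+\|\bar\zeta(x)\|)$, and that $\|\bar\zeta(ax)-\chi(a)\bar\zeta(x)\|\leq C$ for $a\in B_1$. Note also that $\|\pi(f_0)J_xv\|$ is a non-zero constant.

If $\chi\neq1$, take $a\in B_1$ with $\chi(a)<1$. Then $\bar\zeta(a^j)$ is bounded for $j\geq0$, while $a^j\to\infty$. So $\jD J_{a^j}v$ tends weakly to zero, which contradicts the compactness of $\pi(f_0)\jD^{-1}$.

Thus $\chi=1$ and $\|\bar\zeta(x)\|\leq C(1+d(e,x))$. For $R\geq1$ we can find $k\geq c|B_R|$ points $x\in B_R$ such that the vectors $J_xv$ have disjoint supports, and likewise the vectors $\pi(f_0)J_xv$. Testing on the span of the $\jD J_xv$ gives $\mu_k(\pi(f_0)\jD^{-1})\geq c/R$. By Lemma \ref{lem:ideal}, a finite dimension then bounds $|B_R|$ by a power of $R$.
\end{proof}

\subsection{The operator associated to an admissible map}

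\begin{defn}
A continuous proper map $\Phi$ from $X$, or from a model, to $\R^n$ is \emph{admissible} if it has degree $\pm1$ and, outside a compact set,
\[
\nabla\log|\Phi|\leq C\ ,\qquad \nabla\big(\Phi/|\Phi|\big)\leq C/|\Phi|\ .
\]
We write $\rho=(1+|\Phi|^2)^{1/2}$, and let $v_\Phi(R)$ be the volume of $\{\rho\leq R\}$.
\end{defn}

These two inequalities hold whenever $\nabla\Phi$ is bounded. Composition with a continuous quasi-isometry $X\to S$ preserves both admissibility and the boundedness of $\nabla\Phi$. It replaces $v_\Phi(R)$ by a function at most $Cv_\Phi(CR)$. So it is enough to construct $\Phi$ on a model.

Let $V=\C^{2^{[n/2]}}$ carry Clifford matrices $\Gamma^1,\dots,\Gamma^n$, with the usual grading for even $n$. For an admissible map on $X$ we define
\[
\D_\Phi=\sum_{j=1}^n\Gamma^j\Phi_j\ ,\qquad \sigma_z(T)=\rho^zT\rho^{-z}\ .
\]

\begin{prop}\label{prop:dirac}
The operator $\D=\D_\Phi$ defines a non-trivial invariant twisted spectral triple, with $\sigma(f)=\sigma_1(\pi(f))$. It is untwisted if $\nabla\Phi$ is bounded. Moreover:
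\begin{enumerate}
\item If $v_\Phi(R)\leq CR^Q\log^{mQ}(2+R)$, then $\mu_k(\pi(f)\jD^{-1})=O(k^{-1/Q}\log^mk)$.
\item If $v_\Phi(R)\leq e^{CR}$, then $\mu_k(\pi(f)\jD^{-1})=O(1/\log k)$.
\item The spectral dimension is $\inf\{s:\int\rho^{-s}<\infty\}$. If $\int\rho^{-s}<\infty$ and $h$ is a continuous function on $G$ with $|h|\leq C\rho^{-s}$, then $\pi(f)h$ is trace class and
\begin{equation}\label{eq:trace}
\Tr(\pi(f)h)=\dim V\ \omega(f)\int h(x)\,dx\ .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We have $\jD=\rho$ and $F=\sum\Gamma^j\Phi_j/\rho$. Since $\Phi/\rho=\Phi/|\Phi|+O(\rho^{-2})$, admissibility gives $\nabla\log\rho\leq C$ and $\nabla F\leq C/\rho$. So the kernels of $\sigma_z(\pi(f))$ and of $\rho[F,\sigma_z(\pi(f))]$ are dominated by a multiple of $|f(xy^{-1})|$, and these operators are bounded. Now
\[
\D\pi(f)-\sigma(f)\D=\rho[F,\pi(f)]\ ,\qquad \jD\pi(f)-\sigma(f)\jD=0\ .
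\]
If $\nabla\Phi$ is bounded, the same domination applies to $[\D,\pi(f)]$ and $[\rho,\pi(f)]$. The operator $\sigma_z(\pi(f))\rho^{-1}$ is compact, being the norm limit of its Hilbert--Schmidt truncations to $\{\rho\leq R\}$. The function $F$ is a symbol, namely the pull-back of the Bott symbol by $\Phi$. So Proposition \ref{prop:index} gives non-triviality.

For the estimates, partition $G$ into Borel sets $E_i\subset B_1x_i$, with $\{x_i\}$ a maximal $1$-separated set. Take $\psi\in\A$ equal to $1$ on $B_1$ and put $T_0=\pi(f)\psi$, where $\psi$ acts by multiplication. This operator has a smooth kernel with compact support, so $\mu_j(T_0)$ decreases faster than any power of $j$. By right translation,
\[
\mu_j(\pi(f)h1_{E_i})\leq\mu_j(T_0)\sup_{E_i}|h|\ .
\]
The blocks $\pi(f)h1_{E_i}$ split into finitely many families, in each of which the ranges are orthogonal, as are the initial spaces. Hence the number of singular values of $\pi(f)\rho^{-1}$ larger than $t$ is at most
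\[
C\sum_j v_\Phi\big(C\mu_j(T_0)/t\big)\ .
\]
Recall that $v_\Phi(R)=0$ for $R<1$. For small $t$, the sum is at most $Ct^{-Q}\log^{mQ}(1/t)$ in the first case and $e^{C/t}$ in the second. This proves (1) and (2).

In (3) the trace norms of the blocks are summable, and the trace of each block is the integral of its kernel over the diagonal. This gives \eqref{eq:trace}. Conversely, suppose that $\pi(f)\rho^{-s}$ is trace class with $f(e)\neq0$. Applying \eqref{eq:trace} to truncations of $\rho^{-s}$ shows that $\int\rho^{-s}<\infty$.
\end{proof}

The proof shows a little more. The operators $\sigma_z(\pi(f))$, with $z\in\C$, generate a $*$-algebra containing $\pi(\A)$. On this algebra $\sigma_1$ is an automorphism with $\sigma_1(T)^*=\sigma_1^{-1}(T^*)$, and $\D_\Phi$ defines a twisted spectral triple in the original sense of \cite{CM}.

\subsection{Construction of admissible maps}

\begin{lem}\label{lem:P}
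In type (P) there is an admissible map with $\nabla\Phi$ bounded and $v_\Phi(R)\leq CR^Q$.
\end{lem}

\begin{proof}
A completely solvable model is nilpotent in this case. Take exponential coordinates $y_j$ adapted to the lower central series, with weights $w_j$. Then $Q=\sum w_j$ by \cite{Gu}, and the Haar measure is the Lebesgue measure. Put $w=\prod w_j$ and
\[
h(y)=\Big(\sum_jy_j^{2w/w_j}\Big)^{1/2w}\ ,\qquad\Phi_j(y)=y_j\,h(y)^{1-w_j}\ ,\qquad\Phi(0)=0\ .
\]
The map $\Phi$ has degree one, since it rescales the coordinates by positive factors. It is smooth away from $0$ and homogeneous of order one for the dilations $y_j\mapsto t^{w_j}y_j$. So $|\Phi|\asymp h$, which gives the volume bound, and $\partial_j\Phi=O(h^{1-w_j})$. By the Baker--Campbell--Hausdorff formula, $Yy_j$ is a polynomial of weighted degree at most $w_j-1$ for each $Y\in\fs$. Hence $Y\Phi$ is bounded on $\{h\geq1\}$.
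\end{proof}

\begin{lem}\label{lem:H}
In type (H) there is an admissible map with $v_\Phi(R)\leq CR^Q\log^{mQ}(2+R)$.
\end{lem}

\begin{proof}
Write the elements of $S$ as $e^{tY}z$, with $z\in N=\exp\fn\cong\R^{n-1}$. The Haar measure is $e^{\tau t}\,dt\,dz$. Left multiplication by $e^{sY}$ translates $t$. For $Z\in\fn$, left multiplication by $e^{Z}$ sends $z$ to $\exp(e^{-t\alpha}Z)z$.

Choose a smooth map $\psi:N\to\mathbb S^{n-1}$ of degree one, equal to a constant $\psi_\infty$ outside a compact set $N_0$. Choose a smooth function $\eta$, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Put
\[
u(t,z)=\psi_\infty+\eta(t)\big(\psi(z)-\psi_\infty\big)\ .
\]
Outside $[0,1]\times N_0$ we have $|u|=1$. On the boundary of a larger box, $u$ is equal to $\psi$ on the top face and is constant elsewhere, so it has degree $\pm1$ there. The differential of $u$ is supported in $\Omega=[0,\infty)\times N_0$. By \eqref{eq:jordan} it satisfies $|du|\leq C/h_0(t)$, where $h_0(t)=e^{\ell t}(1+t)^{-m}$. For a large constant $\Lambda$ define
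\[
h(x)=\inf\big\{h_0(t)\,e^{\Lambda d(x,y)}:\ y=e^{tY}z\in\Omega\big\}\ ,\qquad\Phi=hu\ .
\]
Then $\log h$ is Lipschitz and $|du|\leq C/h$ everywhere.

It remains to estimate the sublevel sets of $h$. The $1$-neighbourhood of $[0,T]\times N_0$ lies in $[-C,T+C]\times N_1$, for a fixed compact set $N_1$. So $[0,T]\times N_0$ is covered by $Ce^{\tau T}$ unit balls. The inequality $h_0(t)\leq R$ implies $e^{\tau t}\leq CR^Q\log^{mQ}(2+R)$. If $h(x)<R$, then for some integer $j\geq0$ the point $x$ is within distance $j+1$ of $\Omega\cap\{h_0<Re^{-\Lambda j}\}$. Balls of radius $j+2$ have volume at most $Ce^{Cj}$, and therefore
\[
|\{h<R\}|\leq C\sum_{j\geq0}e^{Cj}e^{-\Lambda Qj}\,R^Q\log^{mQ}(2+R)\ .
\]
The constants do not depend on $\Lambda$, so the series converges for large $\Lambda$. Since $\log h$ is Lipschitz, this bound also shows that $h$ is proper.
\end{proof}

\begin{lem}\label{lem:E}
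For every $G$ there is an admissible map with $\nabla\Phi$ bounded and $v_\Phi(R)\leq e^{CR}$.
\end{lem}

\begin{proof}
Take a completely solvable model and put $\fn=[\fs,\fs]$. A Cartan subalgebra is nilpotent and contains a complement $\mathfrak v$ to $\fn$. The map $(Z,Z')\mapsto e^Ze^{Z'}$ is a diffeomorphism $\fn\times\mathfrak v\to S$, and it carries the Lebesgue measure to the right Haar measure. Let $y_1,\dots,y_n$ be linear coordinates, listing first those of $Z'$. Those of $Z$ are adapted to a full flag of ideals of $\fs$ inside $\fn$, from the largest ideal to the smallest. We claim that for $Y\in\fs$
\begin{equation}\label{eq:triangular}
Yy_j=c_j(Y)\,y_j+\beta_{j,Y}(y_1,\dots,y_{j-1})\ ,
\end{equation}
with constants $c_j(Y)$ and polynomials $\beta_{j,Y}$. For $Y\in\fn$ this is the Baker--Campbell--Hausdorff formula in $\fn$, since brackets with $\fn$ strictly lower the flag. For $Y\in\mathfrak v$ we write
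\[
e^{sY}e^Ze^{Z'}=\exp(e^{s\ad Y}Z)\,e^{P(sY,Z')}\,e^{Z'+sY}\ ,
\]
where $P$ is a polynomial with values in $\fn$, by the same formula in the Cartan subalgebra. Differentiating at $s=0$ gives the claim.

Fix an integer $\Lambda\geq1$ larger than the degrees of the $\beta_{j,Y}$, and define
\[
W_1=1\ ,\qquad W_{j+1}=(1+W_j^2+y_j^2)^\Lambda\ ,\qquad\Phi_j=\operatorname{arcsinh}(y_j/W_j)\ .
\]
Then $|\beta_{j,Y}|\leq CW_j$ for $Y$ in the unit ball. By induction, \eqref{eq:triangular} shows that $Y\log W_j$ is bounded. Hence $|Y(y_j/W_j)|\leq C(1+|y_j/W_j|)$, and $\Phi$ is Lipschitz. It is a triangular diffeomorphism of $\R^n$, so it is proper of degree $\pm1$. Finally $|\Phi|\leq R$ implies $|y_j|\leq e^RW_j$, and by induction $|y_j|\leq e^{C(1+R)}$ for all $j$.
\end{proof}

\section{The spectral dimension}

In this section we prove that the constructions above cannot be improved. We show that a symbol on a model has degree zero as soon as $M_u$ decreases too fast. For polynomial growth we average the symbol over large balls. For exponential growth we show that it has a limit at infinity. The main theorem is then assembled in the last subsection.

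Let $u$ be a symbol on $S$ and put $M=M_u$. We replace $u$ by its left convolution with a smooth probability density supported in $B_1$. This changes it by an element of $C_0(S,\K(V))$, and the differential of the new symbol is bounded by a multiple of the old $\nabla u$. So we may assume that $u$ is smooth, that $g=\|du\|$ tends to zero at infinity, and that
\begin{equation}\label{eq:g}
\int g\,d\nu\leq CM(s)\qquad\text{for every $s$-spread measure $\nu$}\ .
\end{equation}
Up to a constant, this applies to any probability measure with density at most $1/s$.

\subsection{Polynomial growth}

The next argument is modelled on the degree theory of maps of vanishing mean oscillation \cite{BN}.

\begin{prop}\label{prop:P}
In type (P), if $M(s)=o(s^{-1/Q})$ then $\deg u=0$.
\end{prop}

\begin{proof}
Let $u_R(x)=\avg_{a\in B_R}u(ax)$. For fixed $R$ we have $u_R-u\in C_0(S,\K(V))$, and
\[
\|u_R(x)^2-1\|\leq\avg_{a\in B_R}\|u(ax)^2-1\|+C\avg_{a,a'\in B_R}\|u(a'x)-u(ax)\|\ .
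\]
The first term tends to zero as $R\to\infty$, uniformly in $x$. In the second term write $a'=ba$ with $b\in B_{2R}$, and join $e$ to $b$ by a path $b_t$ of length at most $2R$. Since $S$ is unimodular, for each $t$ the point $b_tax$ is uniformly distributed on a set of measure $|B_R|$. So the second term is at most
\[
C\,\frac{|B_{2R}|}{|B_R|}\,R\,M(|B_R|)=o(1)\ .
\]
Thus $\sup\|u_R^2-1\|<1$ for large $R$, and the degree vanishes.
\end{proof}

\subsection{Limits along a flow}

From now on $B$ denotes a compact subset of $S$ of positive measure, and constants may depend on it. The first lemma says that an expanding flow spreads out $B$ exponentially fast, even when it preserves the volume.

\begin{lem}\label{lem:spread}
Suppose that $\ad Y$ has an eigenvalue with real part $r>0$. Then for all $x,y\in S$ and $t\geq0$ we have $|\{b\in B: e^{tY}bx\in B_1y\}|\leq Ce^{-rt}$.
\end{lem}

\begin{proof}
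Put $E=BB^{-1}\cup B_2$ and $E_t=E\cap e^{-tY}Ee^{tY}$. If $b$ and $b_0$ lie in the set in question, then $bb_0^{-1}\in E_t$. So it suffices to bound $|E_t|$.

Taking the real or imaginary part of an eigenvector, we find $Z\in[\fs,\fs]$, not zero, with $\|\Ad(e^{-tY})Z\|\leq Ce^{-rt}$. After rescaling $Z$, the sets $e^{jZ}E$ with $j\in\Z$ are disjoint. Put $z_j=e^{-tY}e^{jZ}e^{tY}$. The sets $z_jE_t\subset e^{-tY}e^{jZ}Ee^{tY}$ are disjoint, and they have measure $|E_t|$ because $\delta(z_j)=1$. For $0\leq j\leq e^{rt}$ they lie in a fixed compact set.
\end{proof}

Fix a minimal non-zero ideal $\fa$ of $\fs$. By Lie's theorem it is abelian and can be identified with $\R$ or $\C$, in such a way that each $\ad Z$ acts on it by a scalar $\chi_{\fa}(Z)$, linear in $Z$.

\begin{lem}\label{lem:limit}
Suppose that $\int_1^\infty M(s)\,ds/s<\infty$, and that $\ad Y$ has an eigenvalue with positive real part. Then $u_\infty(x)=\lim_{t\to\infty}u(e^{tY}x)$ exists in norm for almost every $x$. Let $\fl$ be the Lie algebra of the closed subgroup of elements $a$ with $u_\infty(a\,\cdot)=u_\infty$ almost everywhere.
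\begin{enumerate}
\item If $\Ad(e^{tY})Z$ is bounded for $t\geq0$, then $Z\in\fl$.
\item If $\fa\subset\fl$, then $u$ has a limit at infinity, and so $\deg u=0$.
\item If $\tr\ad Y>0$ and $\fl$ contains some $Z\neq0$ with $\tr\ad Z=0$, then $\fa\subset\fl$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:spread} and \eqref{eq:g} we have $\int_Bg(e^{tY}bx)\,db\leq CM(e^{rt})$, uniformly in $x$. The right-hand side is integrable in $t$, so the limit exists almost everywhere. For fixed $t$ the left-hand side tends to zero as $x\to\infty$. Writing $w=\|u_\infty-u\|$, dominated convergence gives
\begin{equation}\label{eq:localmean}
\int_Bw(bx)\,db\to0\qquad\text{as }x\to\infty\ .
\end{equation}

(1) The points $e^{tY}e^{sZ}x$ and $e^{tY}x$ stay at bounded distance while going to infinity, and $g\to0$.

(2) The subgroup $A=\exp\fa$ is closed, normal and non-compact. So $u_\infty$ agrees almost everywhere with a function on $A\backslash S=S/A$. For $z\in A$ we get
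\[
\int_B\int_B\|u_\infty(b)-u_\infty(b')\|\,db\,db'=\int_B\int_B\|u_\infty(bz)-u_\infty(b'z)\|\,db\,db'\ .
\]
The right-hand side tends to zero as $z\to\infty$, by \eqref{eq:localmean} and $g\to0$. Hence $u_\infty$ is constant. For the same two reasons, $u$ converges to this constant at infinity.

(3) Put $\tau=\tr\ad Y$. If $|E|=s$ then $|e^{tY}E|=se^{\tau t}$, so the average of $w$ over $E$ is at most $C\int_0^\infty M(se^{\tau t})\,dt$, with $C$ independent of $E$. This tends to zero as $s\to\infty$. Therefore $\{w>\varepsilon\}$ has finite measure for every $\varepsilon>0$. Since $w$ is bounded, its integral tends to zero along any family of sets of bounded measure which leave every compact set.

Replacing $Z$ by $-Z$, we may assume that $\operatorname{Re}\chi_{\fa}(Z)\leq0$. For $z\in A$ the elements $z_t=e^{tZ}ze^{-tZ}$ are then bounded for $t\geq0$. Left multiplication by $e^{tZ}$ preserves both $u_\infty$ and the measure, so
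\begin{align*}
\int_B\|u_\infty(zx)-u_\infty(x)\|\,dx&=\int_{e^{tZ}B}\|u_\infty(z_ty)-u_\infty(y)\|\,dy\\
&\leq\int_{e^{tZ}B}\big(w(z_ty)+w(y)+\|u(z_ty)-u(y)\|\big)\,dy\ .
\end{align*}
The last integral tends to zero as $t\to\infty$. Hence $z$ preserves $u_\infty$.
\end{proof}

\begin{prop}\label{prop:E}
In type (E), if $\int_1^\infty M(s)\,ds/s<\infty$ then $\deg u=0$.
\end{prop}

\begin{proof}
Suppose first that $S$ is unimodular. As it is not of type (P), some $\ad Y$ has an eigenvalue off the imaginary axis. Its trace is zero, so it has eigenvalues on both sides of the axis, and Lemma \ref{lem:limit} applies to both $Y$ and $-Y$. Choose the sign so that $\operatorname{Re}\chi_{\fa}(Y)\leq0$. Then $\fa\subset\fl$ by (1), and (2) applies.

Otherwise choose $Y$ with $\tr\ad Y>0$. The kernel $\fs_0$ of $\tr\circ\ad$ is an ideal of dimension $n-1$. As $S$ is not of type (H), the restriction of $\ad Y$ to $\fs_0$ has an eigenvalue with non-positive real part. So there is a non-zero $Z\in\fs_0$ with $\Ad(e^{tY})Z$ bounded for $t\geq0$. We conclude by (1), (3) and (2).
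\end{proof}

\begin{prop}\label{prop:H}
In type (H), suppose that $M(s)=o(s^{-1/Q}\log^ms)$ if $Q>1$, and that $M(s)=o(s^{-1}\log s)$ if $Q=1$. Then $\deg u=0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:limit} applies to the element $Y$ in the definition of type (H). By its parts (3) and (2), it is enough to find a non-zero $Z\in\fn$ with $Zu_\infty=0$ as a distribution. The functions $u_t(x)=u(e^{tY}x)$ converge to $u_\infty$ locally in $L^1$, and for $Z\in\fn$ they satisfy
\[
\|Zu_t(x)\|\leq\|e^{t\alpha}Z\|\,g(e^{tY}x)\ .
\]

Let $Q>1$. Choose unit vectors $Z_t\in\fn$ with $\|e^{t\alpha}Z_t\|=\|e^{-t\alpha}\|^{-1}$. By \eqref{eq:jordan} and \eqref{eq:g},
\[
\int_B\|Z_tu_t\|\,dx\leq Ce^{\ell t}(1+t)^{-m}M(e^{\tau t})=o(1)
\]
for every $B$, because $\tau/Q=\ell$. Any limit point $Z$ of the $Z_t$ has the required property.

Let $Q=1$. Then $n=2$ and $\fn=\R Z$ for a unit vector $Z$, with $e^{t\alpha}Z=e^{\tau t}Z$. The measure with density $\int_0^T1_{e^{tY}B}\,dt$ has mass at most $Ce^{\tau T}$. Its density is bounded uniformly in $T$, since $e^{tY}B$ is disjoint from $B$ for large $|t|$. Therefore
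\[
\int_0^T\int_B\|Zu_t\|\,dx\,dt\leq\int_0^T\int_{e^{tY}B}g\,dy\,dt\leq Ce^{\tau T}M(e^{\tau T})=o(T)\ .
\]
So $\int_B\|Zu_t\|$ tends to zero along a sequence $t\to\infty$, and $Zu_\infty=0$ in the interior of $B$. As $B$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The classification}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $G$ be a connected Lie group with $\dim K\backslash G\geq2$.
\begin{enumerate}
\item Suppose that $G$ is of type (P) or (H), and put $\theta_k=k^{-1/Q}\log^mk$. There is a non-trivial invariant twisted spectral triple, untwisted in type (P), such that the singular values of $\pi(f)\jD^{-1}$ and of $[F,\pi(f)]$ are $O(\theta_k)$ for all $f\in\A$. Every invariant Fredholm module with $\mu_k([F,\pi(f)])=o(\theta_k)$ for all $f\in\A$ is trivial.
\item Suppose that $G$ is of type (E). There is a non-trivial invariant untwisted spectral triple for which these singular values are $O(1/\log k)$. Every invariant Fredholm module with $\sum_k\mu_k([F,\pi(f)])/k<\infty$ for all $f\in\A$ is trivial.
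\item The finite spectral dimensions of the non-trivial invariant twisted spectral triples form the interval $[Q,\infty)$ in types (P) and (H). There are none in type (E).
\end{enumerate}
In particular, a non-trivial finitely summable invariant Fredholm module exists if and only if $G$ has polynomial growth or is Gromov hyperbolic.
\end{thm}

\begin{proof}
The existence claims follow from Lemmata \ref{lem:P}, \ref{lem:H} and \ref{lem:E}, combined with Proposition \ref{prop:dirac} and Lemma \ref{lem:ideal}.

For the obstructions, let $u$ be the symbol given by Proposition \ref{prop:symbol}, and pull it back to a model by a continuous quasi-isometry. This preserves the degree up to sign, and it preserves \eqref{eq:kyfan} by Lemma \ref{lem:qi}. So $M(k)$ is bounded by a multiple of the mean of the first $k$ singular values $\mu_j$ of $[F,\pi(f_0)]$. If $\mu_k=o(\theta_k)$, this mean is $o(\theta_k)$ when $Q>1$. When $Q=1$ we have $m=0$, and it is $o(k^{-1}\log k)$. If $\sum\mu_k/k<\infty$, exchanging the two sums gives $\sum M(k)/k<\infty$. By Propositions \ref{prop:P}, \ref{prop:H} and \ref{prop:E} the degree is zero, and $F$ is trivial by Proposition \ref{prop:index}.

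We turn to (3). If the spectral dimension is smaller than $Q$, then Lemma \ref{lem:ideal} gives $[F,\pi(f)]\in\mathcal L^Q$. So $\mu_k=o(\theta_k)$ and the triple is trivial. In type (E) the same argument applies to any finite dimension, since Schatten ideals satisfy the condition in (2). By Proposition \ref{prop:dirac} the maps of Lemmata \ref{lem:P} and \ref{lem:H} give dimension at most $Q$, hence exactly $Q$. For $0<\beta\leq1$ the map $|\Phi|^{\beta-1}\Phi$ is again admissible, and it gives dimension $Q/\beta$.
\end{proof}

So for a simply connected solvable group the classical dimension $n$ can be realized precisely when the type is (P) or (H) and $Q\leq n$. It cannot be realized for the Heisenberg group, where $n=3$ and $Q=4$. For the group $\mathrm{Sol}$, or for the product of the $ax+b$ group with a line, no finite dimension can be realized. In type (E) the theorem fixes the optimal power of the logarithm, but we do not decide which rates $o(1/\log k)$ with $\sum\mu_k/k=\infty$ occur.

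\begin{cor}\label{cor:rigid}
Let $G$ be simply connected and solvable, of dimension $n\geq2$. There is a non-trivial invariant Fredholm module with $\mu_k([F,\pi(f)])=O(k^{-1/(n-1)})$ for all $f$ if and only if $\mathfrak g\cong\R Y\ltimes\R^{n-1}$, where $\ad Y$ acts on $\R^{n-1}$ as the identity plus a skew-symmetric matrix.
\end{cor}

\begin{proof}
In type (P) we have $Q\geq n$, and in type (H) we have $Q\geq n-1$. So by Theorem \ref{thm:main} this decay occurs exactly in type (H), with $Q=n-1$ and $m=0$. This means that $\alpha$ is semisimple and all its eigenvalues have real part $\ell$. In that case $\fn$ is abelian, since a bracket would produce an eigenvalue with real part $2\ell$. We rescale $Y$ so that $\ell=1$.
\end{proof}

\section{The case of $\kappa$-Minkowski space}

We finally return to $\kappa$-Minkowski space, which is the case $\ad Y=1$ of Corollary \ref{cor:rigid}. Here we can also ask for equivariance under the deformed rotations and for the classical limit. We show that all these requirements are met by one operator.

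Put $\lambda=\kappa^{-1}$ and $\mathcal E=e^{-\lambda p_0}$. Momentum space is $G=\R\times\R^{n-1}$, with the product
\[
(p_0,p)(p_0',p')=(p_0+p_0',\,p+\mathcal Ep')\ ,
\]
which encodes the coproduct of the momenta. It acts simply transitively on the upper half-space $\mathbb H^n$, of curvature $-\lambda^2$, by $z\mapsto\mathcal Ez+(\lambda p,0)$. Let $o=(0,1)$. Pulling back the metric by $x\mapsto x^{-1}o$ gives a right invariant metric on $G$, with volume $dp_0\,dp$. Let $r=d(e,x)$. In the hyperboloid model the point $x^{-1}o$ has coordinates $(\cosh\lambda r,-\lambda w)$, where
\begin{gather*}
w=\Big(\frac{\sinh\lambda p_0}{\lambda}+\frac\lambda2e^{\lambda p_0}|p|^2,\ p\Big)\ ,\qquad\cosh\lambda r=1+\frac{\lambda^2}{2}\mathcal C\ ,\\
\mathcal C=\frac4{\lambda^2}\sinh^2\Big(\frac{\lambda p_0}2\Big)+e^{\lambda p_0}|p|^2\ .
\end{gather*}
The function $\mathcal C$ is the first Casimir. We define $\Phi$ by
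\begin{equation}\label{eq:phi}
\frac{\Phi}{|\Phi|}=\frac{w}{|w|}\ ,\qquad|\Phi|^n=n\int_0^r\Big(\frac{\sinh\lambda t}{\lambda}\Big)^{n-1}dt\ .
\end{equation}
Thus $\Phi$ is the radial homeomorphism from momentum space to $\R^n$ which preserves the volume.

The Euclidean $\kappa$-Poincar\'e algebra is the bicrossproduct \cite{MR} attached to the decomposition $\mathrm{Spin}(n,1)=G\cdot\mathrm{Spin}(n)$. To describe its action, identify $G$ with $\mathbb H^n$ by $x\mapsto xo$, and trivialize the spinor bundle by the action of $G$. After multiplication by a power of $\delta$, the space $\Hi$ becomes the space of $L^2$-spinors on $\mathbb H^n$, and $L_a$ becomes the natural action of $a\in G$. The momenta act by multiplication, and $\mathrm{Spin}(n)$ acts by the rotations about $o$. The covariance of $\pi$ is expressed by the relation $ka=a'k'$ in $\mathrm{Spin}(n,1)$. An operator is \emph{equivariant} if it commutes with the momenta and with these rotations.

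\begin{thm}\label{thm:kappa}
Let $n\geq2$ and $\D=\D_\Phi$, with $\Phi$ as in \eqref{eq:phi}. Then $(\A,\Hi,\D)$ is an equivariant twisted spectral triple, and its index map $K_n(C^*(G))\to\Z$ is an isomorphism. Moreover:
\begin{enumerate}
\item The spectral dimension is $n$. For $\mu>0$ and $\operatorname{Re}s>n$ we have
\[
\Tr\big(\pi(f)(\D^2+\mu^2)^{-s/2}\big)=2^{[n/2]}\pi^{n/2}\mu^{n-s}\,\frac{\Gamma\left(\frac{s-n}2\right)}{\Gamma\left(\frac s2\right)}\,\omega(f)\ ,
\]
independently of $\lambda$.
\item As $\lambda\to0$ we have $\Phi(p_0,p)\to(p_0,p)$, uniformly on compact sets.
\item For $n=2$ we have $\D^2=\mathcal C$.
\end{enumerate}
\end{thm}

\begin{proof}
The pair $(r,w/|w|)$ gives geodesic polar coordinates on $G$, so the differential of $w/|w|$ has norm $\lambda/\sinh\lambda r$. For $r\geq1$ we have $|\Phi|\asymp e^{(n-1)\lambda r/n}\leq C\sinh\lambda r$. Hence $\Phi$ is admissible, and Propositions \ref{prop:dirac} and \ref{prop:index} apply.

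Consider the unit vector at $xo$ which points away from $o$. Transported by $x^{-1}$, it becomes the unit vector at $o$ which points away from $x^{-1}o$, and this is $w/|w|$. So, on spinors, $\D$ is Clifford multiplication by the outward unit radial field times a function of $r$. It therefore commutes with the rotations about $o$.

Since $\Phi$ preserves the volume, $\int h(|\Phi|)\,dx=\int_{\R^n}h(|\xi|)\,d\xi$ for every non-negative or integrable $h$. Together with Proposition \ref{prop:dirac}(3) this gives (1). For (2), note that the map $\Phi^\lambda$ with parameter $\lambda$ satisfies $\Phi^\lambda(x)=\lambda^{-1}\Phi^1(\lambda x)$ in the coordinates $x=(p_0,p)$, and that $\Phi^1(x)=x+O(|x|^2)$. For $n=2$ we have $|\Phi|^2=2\lambda^{-2}(\cosh\lambda r-1)=\mathcal C$, which is (3).
\end{proof}

The formula in (1) is that of the Dirac operator on $\R^n$. In particular the residue at $s=n$ is a multiple of $\omega$, as in \cite{Ma1,Ma2}, but it is now computed with the operator trace. The weight $\omega$ is not a trace, and its modular behaviour is accounted for by the twist.

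The same proof applies to the map $w$ in place of $\Phi$. For $n=2$ its components are, up to sign, the images under the antipode of those of the equivariant operator discussed in \cite{DA,Ma1}. Since $|w|=\lambda^{-1}\sinh\lambda r$, we have $v_w(R)\asymp R^{n-1}$ for large $R$, and we obtain an equivariant twisted spectral triple of dimension $n-1$. It is known that the spectral dimension of $\kappa$-Minkowski space depends on the choice of the Laplacian, see for instance \cite{ET}. Theorem \ref{thm:main} shows that, once a non-zero index is required, $n-1$ is the smallest value that any translation invariant choice can give.

\begin{thebibliography}{99}
\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Degree theory and BMO. Part I}, Selecta Math. 1 (1995).
\bibitem{CP} M. Carrasco Piaggio, \emph{Orlicz spaces and the large scale geometry of Heintze groups}, arXiv:1411.6381.
\bibitem{CEN} J. Chabert, S. Echterhoff, R. Nest, \emph{The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups}, Publ. Math. IH\'ES 97 (2003).
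\bibitem{Co} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989).
\bibitem{CM} A. Connes, H. Moscovici, \emph{Type III and spectral triples}, arXiv:math/0609703.
\bibitem{Cor} Y. Cornulier, \emph{Dimension of asymptotic cones of Lie groups}, J. Topol. 1 (2008).
\bibitem{CT} Y. Cornulier, R. Tessera, \emph{Contracting automorphisms and $L^p$-cohomology in degree one}, arXiv:0908.2603.
\bibitem{DA} F. D'Andrea, \emph{Spectral geometry of $\kappa$-Minkowski space}, arXiv:hep-th/0503012.
\bibitem{DGL} R. J. Deeley, M. Goffeng, L. Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.
\bibitem{DM} J. Dixmier, P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978).
\bibitem{DS} B. Durhuus, A. Sitarz, \emph{Star product realizations of $\kappa$-Minkowski space}, arXiv:1104.0206.
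\bibitem{ET} M. Eckstein, T. Trze\'sniewski, \emph{Spectral dimensions and dimension spectra of quantum spacetimes}, arXiv:2005.14210.
\bibitem{EN} H. Emerson, B. Nica, \emph{K-homological finiteness and hyperbolic groups}, arXiv:1312.4646.
\bibitem{FGM} M. Fries, M. Goffeng, A. Masters, \emph{Parabolic noncommutative geometry}, arXiv:2503.12938.
\bibitem{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.
\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).
\bibitem{He} E. Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. 211 (1974).
\bibitem{HR} N. Higson, J. Roe, \emph{On the coarse Baum--Connes conjecture}, in: Novikov conjectures, index theorems and rigidity, vol. 2, Cambridge Univ. Press, 1995.
\bibitem{IMSS} B. Iochum, T. Masson, T. Sch\"ucker, A. Sitarz, \emph{Compact $\kappa$-deformation and spectral triples}, arXiv:1004.4190.
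\bibitem{Kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).
\bibitem{LRNT} J. Lukierski, H. Ruegg, A. Nowicki, V. N. Tolstoy, \emph{$q$-deformation of Poincar\'e algebra}, Phys. Lett. B 264 (1991).
\bibitem{MR} S. Majid, H. Ruegg, \emph{Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B 334 (1994).
\bibitem{MaRe} A. Masters, A. Rennie, \emph{Conformal transformations and equivariance in unbounded $KK$-theory}, arXiv:2412.17220.
\bibitem{Ma1} M. Matassa, \emph{A modular spectral triple for $\kappa$-Minkowski space}, arXiv:1212.3462.
\bibitem{Ma2} M. Matassa, \emph{On the spectral and homological dimension of $\kappa$-Minkowski space}, arXiv:1309.1054.
\bibitem{Pa} P. Pansu, \emph{Cohomologie $L^p$ en degr\'e 1 des espaces homog\`enes}, Potential Anal. 27 (2007).
\bibitem{Pu} M. Puschnigg, \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, arXiv:0806.2759.
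\bibitem{Te} R. Tessera, \emph{Vanishing of the first reduced cohomology with values in an $L^p$-representation}, Ann. Inst. Fourier 59 (2009).
\bibitem{Vo} D. Voiculescu, \emph{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. 91 (1990).
\end{thebibliography}

\end{document}
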